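\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A direct embedding of restriction semigroups]{A direct embedding of restriction semigroups in factorisable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Mathematics Subject Classification:} 20M10, 20M20.\\
{\it Key words:} Restriction semigroup, factorisability, proper cover, semidirect product, partial transformation.}

\begin{abstract}
A short proof is given of the theorem of Gould, Hartmann and Szendrei that every restriction semigroup embeds in a factorisable restriction monoid and has a proper cover lying in a semidirect product of a semilattice by a group. The factorisable monoid is an explicit monoid of partial transformations, and it is finite whenever the given semigroup is.
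\end{abstract}

\maketitle

\section{Introduction}

A restriction semigroup carries two unary operations, ${}^+$ and ${}^*$, modelled on the operations $a\mapsto aa^{-1}$ and $a\mapsto a^{-1}a$ of an inverse semigroup, but its elements need not have inverses. A recurring question is how much of the structure theory of inverse semigroups survives this loss; see \cite{G} for background.

For inverse semigroups, two basic structural facts come from one short argument. By the Wagner--Preston theorem, an inverse semigroup consists of partial bijections of a set, and once the set is suitably enlarged, all of them extend to permutations. This embeds the semigroup in a factorisable inverse monoid (Chen and Hsieh \cite{CH}), and the embedding in turn yields an $E$-unitary cover (McAlister and Reilly \cite{MR}); see also \cite{L}.

For restriction semigroups the corresponding facts have been reached by a longer route. One-sided versions, involving $W$-products and almost left factorisable semigroups, were proved by Szendrei \cite{S2012,S2013} and reproved by Kudryavtseva \cite{K}. The two-sided theorem is due to Gould, Hartmann and Szendrei \cite{GHS}: every restriction semigroup $S$ embeds in a factorisable restriction monoid, and $S$ has a proper cover which embeds in a semidirect product of a semilattice by a group. They write $S^1$ as a quotient of a free restriction monoid and show, by inductions on unary polynomials, that the congruence in question extends to a semidirect product. Jones \cite[Theorem 8.5]{J} gave a second proof of the embedding. He covers $S$ by an almost perfect restriction semigroup, embeds the cover in a factorisable monoid built on a larger semilattice, and constructs a congruence on that monoid whose quotient contains $S$. Both proofs begin with a cover and then have to extend a congruence.

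We show that the short argument for inverse semigroups can be adapted instead. The apparent obstacle is that the right translations of $S$ need not be injective, and so need not extend to permutations. However, if $S$ is divided into blocks according to the value of $a^*$, then each right translation is injective \emph{on the set of blocks}. After enough new blocks have been added, it therefore extends to a transformation which permutes the blocks, and this is all that factorisability asks for. The cover is then obtained as an inverse image. No free restriction monoid, globalisation of a partial action or extension of a congruence is needed.

The plan of the proof is thus that of \cite{CH} and \cite{MR}, and its two ingredients are well known. They are the representation of a left restriction semigroup by partial right translations (see \cite{JS,G}) and the Munn representation of a restriction semigroup \cite[Proposition 5.2]{FGG}. Enlarging a semilattice so that partial isomorphisms extend is also the idea behind \cite{GHS,J,K}. Our contribution is to use the two representations together, the second describing the action of the first on blocks. In the last section we deduce that the embedding can be chosen to preserve finiteness, and we determine when it can be chosen to preserve an identity element.

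\section{Preliminaries}

Maps and partial maps are written on the right and composed from left to right. Actions of groups on semilattices are written on the left.

\subsection{Restriction semigroups}
A \emph{restriction semigroup} is a semigroup $S$ with unary operations ${}^+$ and ${}^*$ satisfying
\begin{gather*}
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad xy^+=(xy)^+x,\quad (x^+)^*=x^+,\\
xx^*=x,\quad x^*y^*=y^*x^*,\quad (xy^*)^*=x^*y^*,\quad x^*y=y(xy)^*,\quad (x^*)^+=x^*.
\end{gather*}
It is a \emph{restriction monoid} if it has an identity element. The prefix $(2,1,1)$ indicates that a morphism or a subsemigroup respects all three operations. The set $P=P(S)=\{x^+:x\in S\}=\{x^*:x\in S\}$ of \emph{projections} is a semilattice, fixed pointwise by both unary operations. For $e\in P$ we have $Pe=\{f\in P:f\le e\}$.

The following facts are standard; we include the proofs for completeness.

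\begin{Lem}\label{basic}
Let $S$ be a restriction semigroup and $a,s\in S$. Then:
\begin{enumerate}
\item[(i)] $(as)^+=(as^+)^+\le a^+$ and $(as)^*=(a^*s)^*\le s^*$;
\item[(ii)] $a^*\le s^+$ if and only if $(as)^+=a^+$;
\item[(iii)] the map $\theta_s\colon e\mapsto(es)^*$ is a bijection from $Ps^+$ onto $Ps^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We have $(as)^+=(a^+as)^+=a^+(as)^+\le a^+$, and so $(as^+)^+=((as)^+a)^+=(as)^+a^+=(as)^+$. The other half is dual.

(ii) If $a^*\le s^+$ then $as^+=aa^*s^+=a$, so $(as)^+=a^+$ by (i). If $(as)^+=a^+$ then $as^+=(as)^+a=a$, so $a^*=(as^+)^*=a^*s^+$.

(iii) Let $e\le s^+$ and $f=(es)^*$. Then $f\le s^*$ and $sf=es$, whence $(sf)^+=es^+=e$. Together with its dual, this shows that $f\mapsto(sf)^+$ is the inverse of $\theta_s$.
\end{proof}

Write $a\,\sigma\,b$ if $ea=eb$ for some projection $e$. A restriction semigroup is \emph{proper} if any two $\sigma$-related elements $a,b$ with $a^+=b^+$ or $a^*=b^*$ are equal. A \emph{proper cover} of $S$ is a proper restriction semigroup having a $(2,1,1)$-morphism onto $S$ which is \emph{projection separating}, that is, injective on projections.

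\subsection{Semidirect products and factorisability}\label{sd}
Let a group $G$ act by automorphisms on a semilattice $Y$. The \emph{semidirect product} $Y\rtimes G$ is an inverse semigroup on the set $Y\times G$, and hence a restriction semigroup, with operations
\[
(A,g)(B,h)=(A\wedge g\cdot B,gh),\quad (A,g)^+=(A,1),\quad (A,g)^*=(g^{-1}\cdot A,1).
\]
Every $(2,1,1)$-subsemigroup of $Y\rtimes G$ is proper. Indeed, $\sigma$-related elements have the same second component, and an element $c$ is determined by its second component together with either $c^+$ or $c^*$. If $T$ is a submonoid of $G$, then $Y\times T$ is such a subsemigroup, denoted $Y\rtimes T$.

Suppose that $T$ generates $G$, so that each $g\in G$ is a product $w_1\cdots w_n$ of factors taken alternately from $T$ and $T^{-1}$, beginning with either. Following \cite{GHS}, we call $Y\rtimes T$ \emph{nice} if there is an element $\1\in Y$ such that $Y=\{g\cdot A:g\in G,\ A\le\1\}$ and each $g\in G$ has an alternating factorisation satisfying
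\[
w_i\cdot\1\ge\1\wedge w_i\cdots w_n\cdot\1\qquad(1\le i<n).
\]
\emph{If $Y$ has a greatest element, then $Y\rtimes T$ is nice.} For we may take $\1$ to be that element; it is fixed by $G$, so both requirements hold.

A restriction monoid $F$ is \emph{factorisable} if each of its elements has the form $eu$ with $e\in P(F)$ and $u^+=u^*=1$. The \emph{almost factorisable} restriction semigroups are exactly the $(2,1,1)$-morphic images of semidirect products of semilattices by monoids acting by automorphisms \cite[Theorem 3.12]{S2013}. The reader may take this as their definition.

\section{Main result}

We first construct a factorisable restriction monoid from a partitioned set. We then show that the right translations of any restriction semigroup lie in such a monoid.

Let $X$ be a non-empty subset of a set $Z$, and let $p\colon Z\to X$ be a map fixing $X$ pointwise. The fibres of $p$ are the blocks mentioned in the introduction. Put
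\[
U=\{u\colon Z\to Z \mid up=p\pi\ \text{for some permutation $\pi$ of $X$}\}.
\]
Since $p$ is onto, the permutation $\pi$ is determined by $u$, and we denote it by $\ol u$. Clearly $U$ is a monoid and $u\mapsto\ol u$ is a monoid morphism. For $A\subseteq X$, let $\iota_A$ be the identity map on $\{z\in Z:zp\in A\}$, and consider the set
\[
F(p)=\{\iota_Au:A\subseteq X,\ u\in U\}
\]
of partial transformations of $Z$. If $\alpha=\iota_Au$, then $A=(\dom\alpha)p$ and $A\ol u=(\im\alpha)p$ depend only on $\alpha$. Hence we may define
\begin{equation}\label{unary}
(\iota_Au)^+=\iota_A,\qquad(\iota_Au)^*=\iota_{A\ol u}.
\end{equation}

\begin{Lem}\label{monoid}
Under composition and the operations \eqref{unary}, $F(p)$ is a factorisable restriction monoid. It is the image of a nice semidirect product $Y\rtimes T\subseteq Y\rtimes G$ under a projection separating $(2,1,1)$-morphism $\varphi$.
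\end{Lem}

\begin{proof}
Take an alphabet in bijection with $U$, and let $T\subseteq G$ be the free monoid and the free group on it. The bijection extends to a surjective monoid morphism $T\to U$, $v\mapsto u_v$. Since $G$ is free, the morphism $v\mapsto\ol{u_v}$ extends to a morphism $g\mapsto\pi_g$ from $G$ to the symmetric group on $X$. Let $Y$ be the semilattice of all subsets of $X$ under intersection, on which $G$ acts by $g\cdot A=A\pi_g^{-1}$. As $Y$ has a greatest element, $Y\rtimes T$ is nice. Define a surjection
\[
\varphi\colon Y\rtimes T\to F(p),\qquad(A,v)\mapsto\iota_Au_v.
\]

For $z\in Z$ and $B\subseteq X$, the element $zu_vp=zp\pi_v$ lies in $B$ exactly when $zp\in v\cdot B$. Thus $u_v\iota_B=\iota_{v\cdot B}u_v$, and so
\[
(\iota_Au_v)(\iota_Bu_w)=\iota_{A\cap v\cdot B}\,u_{vw}.
\]
Therefore $F(p)$ is closed under composition and $\varphi$ is multiplicative. By \eqref{unary} and the equality $A\ol{u_v}=v^{-1}\cdot A$, it also respects the unary operations. Restriction semigroups are defined by identities, so $F(p)$ is one. Its identity element is $\iota_X$, each $\iota_A$ is a projection, and $u^+=u^*=\iota_X$ for every $u\in U$. Hence $F(p)$ is factorisable. Finally, $(A,1)\varphi=\iota_A$ determines $A$, so $\varphi$ is projection separating.
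\end{proof}

\begin{Lem}\label{embed}
For every restriction semigroup $S$ there are $Z$, $X$ and $p$ as above and an injective $(2,1,1)$-morphism $\rho\colon S\to F(p)$. If $P(S)$ is finite, one can take $Z=S$.
\end{Lem}

\begin{proof}
Put $P=P(S)$. Let $D$ be empty if $P$ is finite, and otherwise let $D$ be a set disjoint from $S$ with $|D|=|P|$. Define
\[
Z=S\cup D,\qquad X=P\cup D,\qquad ap=a^*\ \ (a\in S),\qquad dp=d\ \ (d\in D).
\]
For $s\in S$, let $\rho_s$ be the partial transformation of $Z$ given by
\[
\dom\rho_s=\{a\in S:a^*\le s^+\},\qquad a\rho_s=as.
\]

\emph{The map $\rho\colon s\mapsto\rho_s$ is multiplicative and injective.} By Lemma \ref{basic}(ii), an element $a\in S$ lies in $\dom\rho_s\rho_t$ if and only if $a^+=(as)^+=(ast)^+$, and in $\dom\rho_{st}$ if and only if $a^+=(ast)^+$. These conditions are equivalent because $a^+\ge(as)^+\ge(ast)^+$. Both maps send $a$ to $ast$, so $\rho_s\rho_t=\rho_{st}$. If $\rho_s=\rho_t$, then intersecting the domains with $P$ gives $Ps^+=Pt^+$. Hence $s^+=t^+$ and $s=s^+\rho_s=t^+\rho_t=t$.

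\emph{Each $\rho_s$ belongs to $F(p)$.} The sets $X\setminus Ps^+$ and $X\setminus Ps^*$ have the same cardinality. If $P$ is finite, this follows from Lemma \ref{basic}(iii); otherwise both sets contain $D$, and $|D|=|X|$. So the bijection $\theta_s\colon Ps^+\to Ps^*$ extends to a permutation $\pi$ of $X$. Define $u\colon Z\to Z$ by
\[
zu=\begin{cases}z\rho_s&\text{if }z\in\dom\rho_s,\\ zp\pi&\text{otherwise.}\end{cases}
\]
In the first case $zup=(zs)^*=(z^*s)^*=zp\theta_s=zp\pi$. In the second case $zup=zp\pi$ because $p$ fixes $X$. Thus $u\in U$, $\ol u=\pi$ and $\rho_s=\iota_{Ps^+}u\in F(p)$.

\emph{The unary operations are preserved.} For $e\in P$ we have $\rho_e=\iota_{Pe}$, since $a^*\le e$ implies $ae=a$. As $\pi$ maps $Ps^+$ onto $Ps^*$, formula \eqref{unary} now gives
\[
(\rho_s)^+=\iota_{Ps^+}=\rho_{s^+},\qquad(\rho_s)^*=\iota_{Ps^*}=\rho_{s^*}.\qedhere
\]
\end{proof}

The two lemmas give both parts of the main theorem of \cite{GHS}.

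\begin{Thm}[Gould, Hartmann and Szendrei]\label{main}
Let $S$ be a restriction semigroup.
\begin{enumerate}
\item[(i)] There is a $(2,1,1)$-embedding of $S$ into a factorisable restriction monoid, and this monoid is also an almost factorisable restriction semigroup.
\item[(ii)] Some proper cover of $S$ is a $(2,1,1)$-subsemigroup of a nice semidirect product of a semilattice by a monoid, and hence of a semidirect product of a semilattice by a group.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\rho\colon S\to F(p)$ be as in Lemma \ref{embed}, and $\varphi\colon Y\rtimes T\to F(p)$ as in Lemma \ref{monoid}.

(i) The monoid $F(p)$ is factorisable by Lemma \ref{monoid}. It is almost factorisable because it is the image of $Y\rtimes T$ under $\varphi$.

(ii) The inverse image $C=\{c\in Y\rtimes T:c\varphi\in S\rho\}$ is a $(2,1,1)$-subsemigroup of the nice semidirect product $Y\rtimes T$, and hence of $Y\rtimes G$. In particular, it is proper. Since $\varphi$ is surjective and projection separating, $c\mapsto c\varphi\rho^{-1}$ is a projection separating $(2,1,1)$-morphism from $C$ onto $S$.
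\end{proof}

\section{Additional remarks}

The explicit form of the embedding gives two refinements of Theorem \ref{main}(i). The first is immediate from Lemmas \ref{monoid} and \ref{embed}.

\begin{Cor}
A finite restriction semigroup $S$ is $(2,1,1)$-embeddable in a finite factorisable restriction monoid, consisting of partial transformations of the set $S$.
\end{Cor}

The embedding constructed in \cite{GHS} does not preserve identity elements. The second refinement says exactly when this can be remedied.

\begin{Prop}
A restriction monoid $S$ has an identity-preserving $(2,1,1)$-embedding into a factorisable restriction monoid if and only if, for every $s\in S$, the equalities $s^+=1$ and $s^*=1$ are equivalent.
\end{Prop}

\begin{proof}
In a factorisable restriction monoid, let $s=eu$, where $e$ is a projection and $u^+=u^*=1$. Then $s^+=eu^+=e$ and $s=u(eu)^*=us^*$. So each of $s^+=1$ and $s^*=1$ forces $s=u$, and thus implies the other. This proves necessity.

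Conversely, suppose that the condition holds, and choose an infinite set $I$ with $|I|\ge|P|$, where $P=P(S)$. Repeat the proof of Lemma \ref{embed} with
\[
Z=S\times I,\qquad X=P\times I,\qquad(a,i)p=(a^*,i),
\]
letting $\rho_s$ and $\theta_s$ act on first components and replacing each $Pe$ by $Pe\times I$. Only the comparison of cardinalities changes. The complement of $Pe\times I$ in $X$ is empty if $e=1$, and has cardinality $|I|$ otherwise. By assumption, the complements for $e=s^+$ and $e=s^*$ therefore have the same cardinality. We obtain a $(2,1,1)$-embedding $\rho\colon S\to F(p)$ with $\rho_1=\iota_X$.
\end{proof}

The condition fails, for example, in the bicyclic monoid. By Lemma \ref{basic}(iii), it holds whenever $P(S)$ is finite.

\begin{Rem}
(i) There is no finite version of Theorem \ref{main}(ii). Let $S$ be a finite monoid which is not a group, with $a^+=a^*=1$ for all $a$. A proper cover $C\subseteq Y\rtimes G$ of $S$ has only one projection, so taking second components embeds $C$ in $G$. If $C$ were finite it would be a group, and so would its image $S$.

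(ii) In \cite{GHS}, niceness also serves to show that all congruences of certain proper restriction monoids extend to a semidirect product. Those results are separate from Theorem \ref{main}, and we neither use nor reprove them.
\end{Rem}

\end{document}
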